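\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hh}{{\sf h}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\TX}{T_{\Om,\XX}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title{A short proof of existence and uniqueness\\ of maximal regular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

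\begin{abstract}
In this paper we give a short proof of the theorem of Ambrosio, Colombo and Figalli on existence and uniqueness of the maximal regular flow of a non-smooth vector field, with the same local assumptions and the same compressibility constants. We show that uniqueness of nonnegative solutions of the continuity equation forces the flows of the mollified vector fields to be a Cauchy sequence, for as long as they stay in a compact set. The maximal flow is then a pointwise limit of smooth flows. Weak$^*$ compactness in $L^\infty$ replaces measures on paths, tightness and disintegration.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of DiPerna and Lions \cite{DPL}, extended by Ambrosio \cite{Amb} to the $BV$ case, associates an almost everywhere defined flow to a weakly differentiable vector field, provided that its growth and its divergence are controlled on the whole space. Ambrosio, Colombo and Figalli \cite{ACF} removed these global requirements. They consider a vector field $\bb:(0,T)\times\Om\to\R^d$, with $\Om\subset\R^d$ open, and assume three things: $\bb$ is locally integrable, its divergence is locally bounded from below, and the continuity equation has at most one nonnegative, bounded, compactly supported solution for each initial datum. Their main result \cite[Theorem~5.7]{ACF} is that $\bb$ has a unique \emph{maximal regular flow}. Its trajectories are defined until time $T$ or until they escape from every compact subset of $\Om$, and they compress Lebesgue measure by a bounded factor while they remain in a fixed compact set. Our aim is to give an elementary and self-contained proof of this result, stated below as Theorem~\ref{thm:main}.

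Two features make the problem delicate. First, multiplying $\bb$ by a cut-off function destroys the bound on the divergence, so the global theory cannot be applied. Second, uniqueness is assumed only for nonnegative solutions. It may fail for signed ones, as it does for $\bb(x)={\rm sign}(x)$ on the line (see \cite[Example~1.1]{ABRV}), so the strong convergence of smooth flows cannot be obtained from the theory of renormalized solutions as in \cite{DPL,DL}.

The proof in \cite{ACF} works with generalized flows, namely probability measures on the space of paths. Smooth flows are stopped at the boundary of a set $A\Subset\Om$, and a limit of their laws is found with the theorems of Dunford--Pettis, Ioffe and Prokhorov. This limit is disintegrated with respect to the initial point. A no-splitting theorem, which refines \cite[Theorem~5.4]{Amb}, shows that the conditional measures are Dirac masses before the hitting time of $\partial A$. Finally, the flows obtained in different sets $A$ are glued together. Generalized flows remain the usual way to build a flow when only uniqueness for the continuity equation is assumed; see \cite{AC} and the recent paper \cite{ABRV}.

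We replace this scheme with one observation. Let $\XX^1_n$ and $\XX^2_n$ be two sequences of approximate flows, fix a time $\tau$ and a direction $e$, and let $E_n$ be the set of points $x$ such that both trajectories from $x$ stay in $A$ up to time $\tau$ and
$$
e\cdot\XX^1_n(\tau,x)>e\cdot\XX^2_n(\tau,x).
$$
Transport the characteristic function of $E_n$ with each of the two flows. However much the sets $E_n$ oscillate, in the weak limit we get two nonnegative, bounded, compactly supported solutions of the continuity equation with the \emph{same} initial datum. They coincide, and therefore so do their first moments at time $\tau$:
$$
\int_{E_n}e\cdot\bigl(\XX^1_n(\tau,x)-\XX^2_n(\tau,x)\bigr)\,dx\longrightarrow0 .
$$
By the choice of $E_n$, this is strong convergence. The same choice takes care of the localization, so nothing needs to be known about the behaviour of the flows at $\partial A$. For constant sequences the observation gives uniqueness. For mollified vector fields it gives a Cauchy property, and a fast subsequence then converges to the maximal flow directly in the whole of $\Om$.

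Several ingredients have antecedents. For constant sequences, transporting a set on which two flows separate is a known argument: it underlies \cite[Theorem~5.4]{Amb}, and direct deductions of the uniqueness of the flow from the PDE are in \cite{HLL,Rud}. The use of pairs of subsequences to turn uniqueness into convergence is due, for stochastic equations, to Gy\"ongy and Krylov \cite{GK}, who work with laws on path space. Gigli and Tyulenev \cite{GT} deduce convergence of flows from convergence of solutions of the continuity equation, when the limit flow is already known to exist. Flows are built from Cauchy sequences in \cite{CDL,BC}, by means of estimates that require differentiability properties of $\bb$. What seems to be new here is the use of the $n$-dependent initial data $\chi_{E_n}$, which gives the Cauchy property from the uniqueness assumption alone.

Sections~\ref{sec:ass} and~\ref{sec:def} recall the setting of \cite{ACF}. The proof occupies Sections~\ref{sec:comp} and~\ref{sec:main}. It uses only basic measure theory and the classical theory of ODE's with smooth coefficients, and none of the results quoted above.

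\section{Notation and assumptions on the vector field}\label{sec:ass}

We write $\Leb{d}$ for the Lebesgue measure, $\chi_E$ for the characteristic function of a set $E$, $\mu\res E$ for the restriction of a measure $\mu$ to $E$, and $f_\#\mu$ for its image under a Borel map $f$. A dot denotes the time derivative, and $a\wedge b=\min\{a,b\}$. The letters $A$ and $A'$ always stand for open sets.

We fix $T\in(0,\infty)$ and an open set $\Om\subset\R^d$. For $y\in\R^d$ and $k\geq1$ we put
\begin{equation}\label{eq:delta}
\delta(y):=\dist(y,\R^d\setminus\Om)\wedge\frac1{1+|y|},\qquad \Om_k:=\{\delta>2^{-k}\},
\end{equation}
with $\dist(y,\emptyset)=\infty$. The function $\delta$ is $1$-Lipschitz, and the open sets $\Om_k\Subset\Om$ increase to $\Om$.

We consider the following assumptions on a Borel vector field $\bb:(0,T)\times\Om\to\R^d$.
\begin{itemize}
\item[(a-$\Om$)] $\bb\in L^1((0,T)\times A;\R^d)$ for every $A\Subset\Om$.
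\item[(b-$\Om$)] Let $I=[t_0,t_1]\subset[0,T]$. Two weakly$^*$ continuous curves $I\ni t\mapsto\rho_t\in L^\infty(\Om)$ which agree at $t_0$ agree on $I$, provided that they are nonnegative, bounded, compactly supported in $I\times\Om$, and solve
\begin{equation}\label{eq:ce}
\partial_t\rho+\dv(\bb\rho)=0
\end{equation}
in the sense of distributions in $(t_0,t_1)\times\Om$.
\item[(c-$\Om$)] For every $A\Subset\Om$ there is $m_A\in L^1(0,T)$ such that, for a.e.\ $t$, $\dv\bb(t,\cdot)\geq m_A(t)$ in the sense of distributions in $A$. We set $L(A,\bb):=\int_0^T|m_A(t)|\,dt$.
\end{itemize}

\section{Hitting times, local and maximal regular flows}\label{sec:def}

The three definitions of this section are those of \cite[Section~4]{ACF}.

\begin{definition}[Local regular flow]
Let $B\subset\Om$ be a Borel set and $\tau\in(0,T]$. A Borel map $\YY:[0,\tau]\times B\to\Om$ is a \emph{local regular flow} of $\bb$, starting from $B$ up to time $\tau$, if:
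\begin{itemize}
\item[(i)] for a.e.\ $x\in B$, the curve $\YY(\cdot,x)$ is absolutely continuous, starts at $x$, and satisfies $\dot\YY(t,x)=\bb(t,\YY(t,x))$ for a.e.\ $t\in(0,\tau)$;
\item[(ii)] $\YY(t,\cdot)_\#(\Leb{d}\res B)\leq C\Leb{d}$ for all $t\in[0,\tau]$ and some $C$ independent of $t$, called a \emph{compressibility constant}.
\end{itemize}
\end{definition}

\begin{definition}[Hitting time]
For a continuous curve $\gamma$ in $\R^d$, defined on $[0,\tau)$ or on $[0,\tau]$, we set
$$
\hh_A(\gamma):=\sup\{t\in[0,\tau):\ \gamma([0,t])\subset A\},\qquad\sup\emptyset:=0.
$$
For a flow $\XX$, we denote by $\hh_A[\XX]$ the function $x\mapsto\hh_A(\XX(\cdot,x))$.
\end{definition}

Since $A$ is open, for $t\geq0$ we have
\begin{equation}\label{eq:hit}
\hh_A(\gamma)>t\quad\Longleftrightarrow\quad t<\tau\ \text{ and }\ \gamma([0,t])\subset A.
\end{equation}

\begin{definition}[Maximal regular flow]\label{def:max}
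A \emph{maximal regular flow} of $\bb$ in $\Om$ consists of Borel maps $\TX:\Om\to(0,T]$ and $\XX:\{(t,x):\ 0\leq t<\TX(x)\}\to\Om$ such that:
\begin{itemize}
\item[(i)] for a.e.\ $x\in\Om$, the curve $\XX(\cdot,x)$ is locally absolutely continuous in $[0,\TX(x))$, starts at $x$, and satisfies $\dot\XX(t,x)=\bb(t,\XX(t,x))$ for a.e.\ $t$;
\item[(ii)] for every $A\Subset\Om$ there is a constant $C(A,\XX)$ with
$$
\XX(t,\cdot)_\#\bigl(\Leb{d}\res\{\hh_A[\XX]>t\}\bigr)\leq C(A,\XX)\,\Leb{d}\res A\qquad\forall\,t\in[0,T];
$$
\item[(iii)] $\liminf_{t\uparrow\TX(x)}\delta(\XX(t,x))=0$ for a.e.\ $x$ with $\TX(x)<T$.
\end{itemize}
\end{definition}

Condition (iii) says that the trajectory is not contained in a compact subset of $\Om$. It is therefore equivalent to the condition $\limsup_{t\uparrow\TX(x)}V_\Om(\XX(t,x))=\infty$ of \cite{ACF}, for any continuous $V_\Om:\Om\to[0,\infty)$ with compact sublevel sets.

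When a flow is given, we tacitly discard a negligible Borel set of initial points outside which (i) holds. The hitting times are then Borel functions, because the distance of $\gamma([0,t])$ from $\R^d\setminus A$ can be computed using rational times only.

\section{Comparison of two sequences of flows}\label{sec:comp}

The next lemma is the heart of the proof, and the only place where (b-$\Om$) is used.

\begin{lemma}[Comparison of positions]\label{lem:key}
Assume (a-$\Om$) and (b-$\Om$). Let $A\Subset\Om$, $\tau\in(0,T)$, and let $B_n\subset A$ be Borel sets. For $i=1,2$, let $\bb^i_n\to\bb$ in $L^1((0,\tau)\times A;\R^d)$, and let $\XX^i_n:[0,\tau]\times B_n\to A$ be local regular flows of $\bb^i_n$ with a common compressibility constant $C$. Then
$$
\lim_{n\to\infty}\int_{B_n}|\XX^1_n(\tau,x)-\XX^2_n(\tau,x)|\,dx=0.
$$
\end{lemma}

\begin{proof}
Given a unit vector $e$, set
$$
E_n:=\bigl\{x\in B_n:\ e\cdot\XX^1_n(\tau,x)>e\cdot\XX^2_n(\tau,x)\bigr\},\qquad
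I_n:=\int_{E_n}e\cdot(\XX^1_n-\XX^2_n)(\tau,x)\,dx.
$$
The norm of a vector $v$ is at most the sum of $(e\cdot v)^+$ over the $2d$ signed coordinate directions $e$. So it suffices to prove that $I_n\to0$, and for this it is enough that every subsequence has a further subsequence along which $I_n\to0$.

Let $\rho^i_{n,t}$ be the density of $\XX^i_n(t,\cdot)_\#(\Leb{d}\res E_n)$, so that $0\leq\rho^i_{n,t}\leq C\chi_A$. By the chain rule along trajectories and Fubini's theorem, for all $\varphi\in C^1(\R^d)$ and $t\in[0,\tau]$,
\begin{equation}\label{eq:weakn}
\int_A\varphi\,\rho^i_{n,t}\,dy=\int_A\varphi\,\chi_{E_n}\,dy+\int_0^t\!\!\int_A\nabla\varphi\cdot\bb^i_n\,\rho^i_{n,s}\,dy\,ds.
\end{equation}
Passing to a subsequence, we may assume that $\chi_{E_n}$ converges weakly$^*$ in $L^\infty(A)$ to some $\bar\rho$, and that $\rho^i_n$ converges weakly$^*$ in $L^\infty((0,\tau)\times A)$ to some $\rho^i$, for $i=1,2$. Since $\bb^i_n\to\bb$ strongly in $L^1$, the right-hand side of \eqref{eq:weakn} converges for every $t$. As the test functions are dense in $L^1(A)$, it follows that for \emph{every} $t\in[0,\tau]$ the functions $\rho^i_{n,t}$ have a weak$^*$ limit $\rho^i_t$, with $0\leq\rho^i_t\leq C\chi_A$. By dominated convergence in time, $t\mapsto\rho^i_t$ is a representative of $\rho^i$. Hence
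$$
\int_A\varphi\,\rho^i_t\,dy=\int_A\varphi\,\bar\rho\,dy+\int_0^t\!\!\int_A\nabla\varphi\cdot\bb\,\rho^i_s\,dy\,ds
\qquad\forall\,\varphi\in C^1(\R^d),\ t\in[0,\tau].
$$
This identity shows that $\rho^1$ and $\rho^2$, extended by zero outside $A$, are weakly$^*$ continuous solutions of \eqref{eq:ce} in $(0,\tau)\times\Om$ with the same initial datum $\bar\rho$. They are nonnegative, bounded and supported in $[0,\tau]\times\overline A$. By (b-$\Om$) we get $\rho^1_\tau=\rho^2_\tau$, and therefore
\[
I_n=\int_A(e\cdot y)\bigl(\rho^1_{n,\tau}(y)-\rho^2_{n,\tau}(y)\bigr)\,dy\longrightarrow0.\qedhere
\]
\end{proof}

To pass from positions to velocities we compare $\bb$ with a regular vector field. This device is standard, and it also appears in the proof of \cite[Theorem~5.4]{ACF}.

\begin{lemma}[Comparison of velocities]\label{lem:vel}
Assume (a-$\Om$). Let $A\Subset\Om$, let $\sigma_n:A\to[0,T]$ be Borel functions, and set $G_n:=\{(t,x):\ x\in A,\ 0<t<\sigma_n(x)\}$. For $i=1,2$, let $\bb^i_n\to\bb$ in $L^1((0,T)\times A;\R^d)$, and let $\XX^i_n:G_n\to A$ be Borel maps such that
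$$
\XX^i_n(t,\cdot)_\#\bigl(\Leb{d}\res\{\sigma_n>t\}\bigr)\leq C\Leb{d}\qquad\text{for all $n$ and all $t\in(0,T)$.}
$$
If $\int_{G_n}|\XX^1_n-\XX^2_n|\,dt\,dx\to0$, then
\begin{equation}\label{eq:vel}
\int_{G_n}\bigl|\bb^1_n(t,\XX^1_n(t,x))-\bb^2_n(t,\XX^2_n(t,x))\bigr|\,dt\,dx\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^1((0,T)\times A;\R^d)$. For any Lipschitz map $\cc:\R^{1+d}\to\R^d$, the integral in \eqref{eq:vel} is at most
$$
C\|\bb^1_n-\cc\|+{\rm Lip}(\cc)\int_{G_n}|\XX^1_n-\XX^2_n|\,dt\,dx+C\|\cc-\bb^2_n\|.
$$
Its upper limit is thus at most $2C\|\bb-\cc\|$, which can be made arbitrarily small.
\end{proof}

\section{Existence and uniqueness of the maximal flow}\label{sec:main}

We begin with the smooth approximation, assuming (a-$\Om$) and (c-$\Om$). Let $\alpha_n(t)$ and $\beta_n(x)$ be standard nonnegative mollifiers, supported in the balls of radius $1/n$. Let $\bb_n\in C^\infty_c(\R^{1+d};\R^d)$ be the convolution of $\chi_{(0,T)\times\Om_n}\bb$ with $\alpha_n\beta_n$, and let $\XX_n:[0,T]\times\R^d\to\R^d$ be its classical flow. Then $\bb_n\to\bb$ in $L^1((0,T)\times A;\R^d)$ for every $A\Subset\Om$.

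Let $A\Subset A'\Subset\Om$, and let $n$ be so large that $A'\subset\Om_n$ and $1/n<\dist(A,\R^d\setminus A')$. Then $\dv\bb_n\geq m_{A'}*\alpha_n$ in $(0,T)\times A$, where $m_{A'}$ is extended by zero. By Liouville's formula,
$$
\det\nabla_x\XX_n(t,x)=\exp\int_0^t\dv\bb_n(s,\XX_n(s,x))\,ds\geq e^{-L(A',\bb)}\qquad\text{on $\{\hh_A[\XX_n]>t\}$.}
$$
Since $\XX_n(t,\cdot)$ is a diffeomorphism, a change of variables gives, for these $n$,
\begin{equation}\label{eq:compr}
\XX_n(t,\cdot)_\#\bigl(\Leb{d}\res\{\hh_A[\XX_n]>t\}\bigr)\leq e^{L(A',\bb)}\Leb{d}\qquad\forall\,t\in[0,T].
\end{equation}

\begin{proposition}[Cauchy property]\label{prop:cauchy}
Assume (a-$\Om$), (b-$\Om$) and (c-$\Om$). For every $A\Subset\Om$,
$$
D_A(n,m):=\int_A\int_0^{\hh_A[\XX_n]\wedge\hh_A[\XX_m]}|\dot\XX_n-\dot\XX_m|\,dt\,dx\longrightarrow0\qquad\text{as $n,m\to\infty$.}
$$
\end{proposition}

\begin{proof}
Take any two sequences $n_j,m_j\to\infty$ and set $\sigma_j:=\hh_A[\XX_{n_j}]\wedge\hh_A[\XX_{m_j}]$. Fix $\tau\in(0,T)$. By \eqref{eq:compr}, for large $j$ the restrictions of $\XX_{n_j}$ and $\XX_{m_j}$ to $[0,\tau]\times\{\sigma_j>\tau\}$ are local regular flows with values in $A$ and a common compressibility constant. Lemma~\ref{lem:key} gives
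$$
\int_{\{\sigma_j>\tau\}}|\XX_{n_j}(\tau,x)-\XX_{m_j}(\tau,x)|\,dx\longrightarrow0.
$$
These integrals are bounded by $\Leb{d}(A)\operatorname{diam}A$, so the convergence persists after integration over $\tau\in(0,T)$. Lemma~\ref{lem:vel} then yields $D_A(n_j,m_j)\to0$.
\end{proof}

We can now prove the theorem of Ambrosio, Colombo and Figalli.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Assume (a-$\Om$) and (b-$\Om$). Then any two maximal regular flows of $\bb$ in $\Om$ have the same existence time and the same trajectory for a.e.\ initial point. If (c-$\Om$) also holds, a maximal regular flow $\XX$ exists. Moreover:
\begin{itemize}
\item[(a)] under (c-$\Om$), one can take $C(A,\XX)=e^{L(A,\bb)}$ for every $A\Subset\Om$;
\item[(b)] if $\XX$ is a maximal regular flow and $\YY$ is a local regular flow starting from $B$ up to $\tau<T$, then for a.e.\ $x\in B$ we have $\TX(x)>\tau$ and $\XX(\cdot,x)=\YY(\cdot,x)$ in $[0,\tau]$.
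\end{itemize}
\end{theorem}

If $\YY$ is defined up to $\tau=T$, then (b), applied along a sequence of times increasing to $T$, gives $\TX(x)=T$ and $\XX(\cdot,x)=\YY(\cdot,x)$ in $[0,T)$ for a.e.\ $x\in B$.

\begin{proof}
\noindent{\bf Step 1: property (b) and uniqueness.}
Let $\XX$ and $\YY$ be as in (b). For $k\geq1$ and rational $q\in(0,\tau)$, Lemma~\ref{lem:key} applied to constant sequences shows that $\XX(q,\cdot)=\YY(q,\cdot)$ a.e.\ in
$$
B\cap\{\hh_{\Om_k}[\XX]\wedge\hh_{\Om_k}[\YY]>q\}.
$$
As $k\to\infty$, these sets increase to $B\cap\{\TX>q\}$. By continuity in time, $\XX(\cdot,x)=\YY(\cdot,x)$ in $[0,\tau\wedge\TX(x))$ for a.e.\ $x\in B$. If $\TX(x)\leq\tau$, the whole trajectory $\XX(\cdot,x)$ then lies in the compact set $\YY([0,\tau],x)\subset\Om$. By Definition~\ref{def:max}(iii), this happens only on a negligible set. This proves (b).

If $\XX'$ is another maximal regular flow, its restriction to $[0,q]\times\{\hh_{\Om_k}[\XX']>q\}$ is a local regular flow, for all $k$ and all rational $q\in(0,T)$. By (b), for a.e.\ $x$ we have $\TX(x)\geq T_{\Om,\XX'}(x)$ and $\XX(\cdot,x)$ extends $\XX'(\cdot,x)$. Uniqueness follows by symmetry.

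\smallskip
\noindent{\bf Step 2: construction of $\XX$.}
From now on we assume (c-$\Om$). By Proposition~\ref{prop:cauchy}, there are integers $N_1<N_2<\cdots$ such that $D_{\Om_{k+1}}(n,m)\leq4^{-k}$ for $n,m\geq N_k$. We rename $\bb_{N_n},\XX_{N_n}$ as $\bb_n,\XX_n$; the bound \eqref{eq:compr} still holds for large $n$. For $x\in\Om$ set
$$
\sigma_n:=\hh_{\Om_{n+1}}[\XX_n]\wedge\hh_{\Om_{n+1}}[\XX_{n+1}],\qquad
g_n(x):=\int_0^{\sigma_n(x)}|\dot\XX_{n+1}(t,x)-\dot\XX_n(t,x)|\,dt.
$$
Then $\int_\Om g_n\,dx\leq4^{-n}$, so $\sum_n2^ng_n$ is finite on a Borel set $\Om^*\subset\Om$ of full measure.

Fix $x\in\Om^*$, and write $\gamma_n:=\XX_n(\cdot,x)$, $T_n:=\hh_{\Om_n}(\gamma_n)$ and $\sigma_n=\sigma_n(x)$. For all large $n$, which are the only ones we consider, we have $x\in\Om_n$ and $g_n(x)\leq2^{-n-2}$. In particular
\begin{equation}\label{eq:close}
|\gamma_{n+1}-\gamma_n|\leq2^{-n-2}\qquad\text{in $[0,\sigma_n]$.}
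\end{equation}
We claim that
\begin{equation}\label{eq:mono}
0<T_n\leq\sigma_n\leq T_{n+1}.
\end{equation}
Only the middle inequality needs a proof. If $\sigma_n<T_n$, then in $[0,\sigma_n]$ we have $\delta(\gamma_n)>2^{-n}$, and hence $\delta(\gamma_{n+1})>2^{-n-1}$ by \eqref{eq:close}. So both curves stay in $\Om_{n+1}$ during $[0,\sigma_n]$, and $\sigma_n<T$. By \eqref{eq:hit}, both hitting times in the definition of $\sigma_n$ exceed $\sigma_n$, which is absurd.

By \eqref{eq:mono}, the times $T_n$ increase to a limit $\TX(x)\in(0,T]$. By \eqref{eq:close} and \eqref{eq:mono}, the curves $\gamma_m$ converge, uniformly on each interval $[0,T_n]$, to a continuous curve $\gamma$ with
\begin{equation}\label{eq:rate}
|\gamma-\gamma_n|\leq2^{-n-1}\qquad\text{in $[0,T_n]$.}
\end{equation}
Thus $\delta(\gamma)\geq2^{-n-1}$ in $[0,T_n]$, and $\gamma$ takes values in $\Om$. We define $\XX(t,x):=\gamma(t)$ for $t<\TX(x)$. For $x\in\Om\setminus\Om^*$ we put $\TX(x):=T$ and $\XX(t,x):=x$. Both maps are Borel, being pointwise limits of Borel maps for $x\in\Om^*$. It remains to check the three conditions of Definition~\ref{def:max}.

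\smallskip
\noindent{\bf Step 3: maximality.}
Let $x\in\Om^*$ with $\TX(x)<T$. Then $T_n<T$, so $\delta(\gamma_n(T_n))=2^{-n}$. By \eqref{eq:rate}, the numbers $\delta(\gamma(T_n))$ are positive and tend to $0$. In particular the nondecreasing sequence $(T_n)$ is not eventually constant, so $T_n<\TX(x)$ and $\gamma(T_n)=\XX(T_n,x)$. This proves condition (iii).

\smallskip
\noindent{\bf Step 4: bounded compression.}
For $x\in\Om^*$, the convergence $\XX_n(\cdot,x)\to\XX(\cdot,x)$ is uniform on compact subintervals of $[0,\TX(x))$. Hence, by \eqref{eq:hit}, for every $A\Subset\Om$,
\begin{equation}\label{eq:lsc}
\hh_A[\XX](x)>t\quad\Longrightarrow\quad\hh_A[\XX_n](x)>t\ \text{ for all large $n$.}
\end{equation}
Let $A\Subset A'\Subset\Om$ and let $\varphi\in C_c(\R^d)$ be nonnegative. By \eqref{eq:lsc}, Fatou's lemma and \eqref{eq:compr},
$$
\int_{\{\hh_A[\XX]>t\}}\varphi(\XX(t,x))\,dx
\leq\liminf_{n\to\infty}\int_{\{\hh_A[\XX_n]>t\}}\varphi(\XX_n(t,x))\,dx
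\leq e^{L(A',\bb)}\int_{\R^d}\varphi\,dy.
$$
When $A$ runs through an exhaustion of $A'$, the sets $\{\hh_A[\XX]>t\}$ increase to $\{\hh_{A'}[\XX]>t\}$, and $\XX(t,\cdot)$ maps the latter set into $A'$. This proves condition (ii) for $A'$, with the constant claimed in (a).

\smallskip
\noindent{\bf Step 5: the differential equation.}
Fix $A\Subset\Om$ and set $\theta_n:=\hh_A[\XX_n]\wedge\hh_A[\XX]$. By dominated convergence, $\int_A\int_0^{\theta_n}|\XX_n-\XX|\,dt\,dx\to0$. Thanks to \eqref{eq:compr} and Step~4, Lemma~\ref{lem:vel} applies to $(\bb_n,\XX_n)$ and $(\bb,\XX)$, and gives
$$
\int_A\int_0^{\theta_n(x)}\bigl|\dot\XX_n(s,x)-\bb(s,\XX(s,x))\bigr|\,ds\,dx\longrightarrow0.
$$
Along a subsequence, the inner integral tends to $0$ for a.e.\ $x\in A\cap\Om^*$. Take such an $x$ and any $t<\hh_A[\XX](x)$. By \eqref{eq:lsc} we have $\theta_n(x)>t$ for large $n$, so along this subsequence $\dot\XX_n(\cdot,x)\to\bb(\cdot,\XX(\cdot,x))$ in $L^1((0,t);\R^d)$. Therefore
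$$
\XX(t,x)=\lim_{n\to\infty}\XX_n(t,x)=x+\int_0^t\bb(s,\XX(s,x))\,ds.
$$
Taking $A=\Om_k$ and noting that $\hh_{\Om_k}[\XX]\uparrow\TX$ as $k\to\infty$, we obtain condition (i).
\end{proof}

\begin{remark}[Flow up to the boundary of a subdomain]
The local existence result \cite[Theorem~5.2]{ACF}, an intermediate step in the original proof, is now a consequence of Theorem~\ref{thm:main}. Indeed, for $A\Subset\Om$, property (a) gives
$$
\int_A\int_0^{\hh_A[\XX]}|\dot\XX|\,dt\,dx\leq e^{L(A,\bb)}\int_0^T\!\!\int_A|\bb|\,dy\,dt<\infty.
$$
So almost every trajectory starting in $A$ is absolutely continuous up to its hitting time. If this time is less than $T$, it is also less than $\TX$ by Definition~\ref{def:max}(iii), and at that time the trajectory lies on $\partial A$.
\end{remark}

\end{document}
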